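\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\def\reals{\mathbb{R}}
\def\ints{\mathbb{Z}}
\def\tr{^{\mathrm T}}
\def\ml{\mathrm{ML}}
\def\lat{\mathrm{L}}
\def\app{\mathrm{A}}
\def\ba{\bs a}\def\bc{\bs c}\def\bd{\bs d}\def\bg{\bs g}\def\bh{\bs h}
\def\bp{\bs p}\def\bt{\bs t}\def\bu{\bs u}\def\bv{\bs v}\def\bw{\bs w}
\def\bx{\bs x}\def\by{\bs y}\def\bz{\bs z}\def\bl{\bs\ell}\def\bss{\bs s}
\def\bD{\bs D}\def\bG{\bs G}\def\bH{\bs H}\def\bI{\bs I}\def\bL{\bs L}
\def\bT{\bs T}\def\bU{\bs U}\def\bV{\bs V}\def\bzero{\bs 0}
\def\bxh{\hat{\bs x}}
\def\Aset{\mathcal A}\def\Bset{\mathcal B}\def\Eset{\mathcal E}
\def\Gset{\mathcal G}\def\Rset{\mathcal R}\def\Tset{\mathcal T}
\def\Xset{\mathcal X}\def\Yset{\mathcal Y}
\def\Pb{\bar P}
\newcommand{\prob}[1]{\mathrm P\left(#1\right)}
\newcommand{\expt}[2][]{\mathrm E_{#1}\left\{#2\right\}}

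\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\sloppy
\title{From DMT Optimality to Exact ML Decoding of\\ Lattice Designs at a Complexity Linear in the Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jald\'en and Elia proved that regularized lattice decoders attain the diversity-multiplexing tradeoff (DMT) of the maximum-likelihood (ML) decoder wherever that tradeoff is right continuous. For power limited channels, they achieved this at a complexity linear in the rate. This work shows that the same order of complexity suffices for the ML decision itself. For any lattice design of fixed dimension and rate $R$, any channel matrix and any received vector, an ML codeword is found with $O(1+R)$ arithmetic operations and tests of the shaping region. No assumption on the fading and no time-out is needed. In the same computational model, every decoder with error probability at most one half needs $\Omega(R)$ operations.

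The work also sharpens the guarantee for the regularized decoders themselves. At positive multiplexing gain, and for a class of fading laws that includes Rayleigh, Rician and Nakagami fading, their error probability is within a constant factor of the monotone envelope of the ML error curve, with no continuity assumption. Counterexamples show that neither the positivity of the gain, nor the condition on the fading, nor the envelope can be dropped.
\end{abstract}

\begin{IEEEkeywords}
Diversity-multiplexing tradeoff, maximum-likelihood decoding, lattice reduction, regularization, decoding complexity, integer programming, MIMO.
\end{IEEEkeywords}

\section{Introduction}

Quasi-static MIMO, MIMO-OFDM, relay and ARQ systems can all be written as
$$
\by=\bH\bx+\bw ,
$$
and most good codes for them consist of the points of a lattice that lie in a convex shaping region. The boundary of that region is the main obstacle to fast decoding. A decoder that ignores it can use lattice reduction (LR), but makes errors that the ML decoder avoids. Sphere decoders that respect it generally have a complexity exponential in the rate. The question considered here is how much reliability must be given up in order to decode quickly.

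\subsection{Background and previous work}

\subsubsection{Lattice decoding}
The DMT was introduced in \cite{ZT}, and \cite{GCD} showed that random lattice codes achieve it under MMSE-GDFE lattice decoding. Our starting point is the work of Jald\'en and Elia \cite{JE}. Its main theorem states that, for any lattice design, the regularized lattice decoder has the diversity gain $d_\ml(r)$ of the ML decoder, provided that $d_\ml$ is right continuous at the multiplexing gain $r$. The theorem extends to LR-aided linear decoders. For power limited channels, a time-out brings their worst-case complexity down to $O(\log\rho)$, where $\rho$ is the signal-to-noise ratio (SNR).

Luzzi, Stehl\'e and Ling \cite{LSL} extended the theorem to bounded distance decoders, still under continuity. Singh, Elia and Jald\'en \cite{SEJ} noted that equal diversity allows an unbounded ratio of error probabilities. They obtained a vanishing gap to the exact \emph{regularized} decoder at complexity $\rho^{o(1)}$. Ordentlich and Erez \cite{OE} proved a constant gap to capacity for integer-forcing receivers with perfect space-time precoding.

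\subsubsection{ML decoding}
Sphere decoders that retain the diversity of ML decoding, or have a vanishing gap to it, generally need resources exponential in the rate \cite{JE2,SEJ2}. When the dimension grows, ML detection is NP-hard \cite{Ver}, although for binary signaling over a square Gaussian channel the ML recovery threshold was recently attained in polynomial time \cite{Pap}. As in \cite{JE}, our regime is that of fixed dimension and growing rate.

\subsubsection{Integer programming}
ML decoding minimizes a convex function over the integer points of a convex set in a ball of radius $M$, where $\log M$ grows linearly with the rate. In fixed dimension and for rational data, such problems can be solved in polynomial time by descendants of Lenstra's algorithm \cite{Len,Kan,KP,HK,Dad,RR}. See \cite{Bas} for a survey, and \cite[Th.~3.5]{AH} for a recent statement with queries at integer points only. A complexity \emph{polynomial} in the rate is therefore implicit in that literature.

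Two linear bounds are known. The number of oracle calls, as opposed to the total work, can be made linear in $\log M$ \cite{BO}. For a linear objective and a fixed number of linear constraints, Eisenbrand \cite{Eis} needs a number of arithmetic operations linear in the encoding length of the data. We know of no earlier linear bound on the total work that covers the ML problem.

\subsection{Principal results and outline}

Section~\ref{sec:reg} treats the decoders of \cite{JE,LSL}. Theorem~\ref{th:point} is a non-asymptotic inequality, valid for each channel matrix, which implies the DMT theorems of both papers. Theorem~\ref{th:gap} derives from it a constant-factor bound for the usual fading laws at $r>0$, without continuity. Theorem~\ref{th:neg} shows that the regularized decoder can do no better. In particular, the main theorem of \cite{JE} is false without its continuity hypothesis.

Section~\ref{sec:ml} removes the loss altogether by changing the decoder. Theorem~\ref{th:ml}, our main result, gives the exact ML decision on every input at a complexity linear in the rate. The error probability thus equals that of ML decoding at every SNR and for every fading law. Theorem~\ref{th:low} is a matching lower bound. The price is a factor $n^{O(n)}$ in the lattice dimension $n$, where the linear decoders of \cite{JE} have a polynomial factor. Sections~\ref{sec:gen} and~\ref{sec:ex} give generalizations and examples.

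\subsection{Notation}

Vectors and matrices are bold. The Euclidean norm and the induced matrix norm are written $\|\cdot\|$, and $\|\bx\|_{\bT}^2=\bx\tr\bT\bx$. The closed ball of radius $\varrho$ about the origin is $\Bset(\varrho)$, and $Q$ is the Gaussian tail function. We write $f\asymp g$ if $f/g$ stays between two positive constants. The symbol $n^{O(n)}$ denotes a quantity at most $(2n)^{Cn}$ for an absolute constant $C$, and similarly for $n^{O(n^2)}$.

\section{System model}

\subsection{The channel and the codes}

Let $\by=\bH\bx+\bw$, where $\bH\in\reals^{m\times n}$ is known to the receiver, $\bw$ is standard Gaussian, and $\bx$ is uniform over a codebook $\Xset$. The three are independent, and the law of $\bH$ depends on $\rho\ge1$. A codeword occupies $T$ channel uses, so the rate is $R=T^{-1}\log_2|\Xset|$.

Following \cite{JE}, a \emph{lattice design} consists of a lattice $\Lambda=\bG\ints^n$, with $\bG$ invertible, and a compact convex region $\Rset\subset\reals^n$ with $\bzero$ in its interior. Its codebooks are
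$$
\Xset(\phi)=\phi\Lambda\cap\Rset,\qquad \phi>0 .
$$
Multiplexing gain $r\ge0$ corresponds to $\phi=\phi_r(\rho)=\rho^{-rT/n}$. We fix radii $\varrho_0,\varrho_1>0$ with
$$
\Bset(2\varrho_0)\subseteq\Rset\subseteq\Bset(\varrho_1).
$$
A power constraint only fixes the overall scale of the design and plays no role below.

\subsection{The diversity-multiplexing tradeoff}

The ML decoder minimizes $\|\by-\bH\bxh\|^2$ over $\bxh\in\Xset(\phi)$. Let $P_\ml(\bH,\phi)$ be its error probability given $\bH$. For a given $r$, put
$$
\Pb_\ml(\rho)=\expt[\rho]{P_\ml(\bH,\phi_r(\rho))},
$$
where the subscript indicates the law of $\bH$, and let
$$
d_\ml(r)=-\lim_{\rho\to\infty}\frac{\log\Pb_\ml(\rho)}{\log\rho}
$$
when the limit exists. The same notation, with other subscripts, is used for other decoders.

\subsection{The computational model}\label{sec:comp}

An \emph{operation} is an exact addition, subtraction, multiplication, division or comparison of real numbers. Branching depends only on comparisons and on the tests described next. Rounding is not an operation. A number $\theta$ is rounded by doubling and bisection, in $O(\log(2+|\theta|))$ operations.

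The decoder accesses $\Rset$ through a fixed \emph{separation test}, which it may apply to points $\bx\in\phi\Lambda$. The test either reports that $\bx\in\Rset$, or returns a vector $\bg$ such that $\bg\tr(\bx'-\bx)<0$ for all $\bx'\in\Rset$. A test costs $O(n^2)$ operations for an orthotope or an ellipsoid. It costs $2^{O(n)}$ operations for a lattice Voronoi region with known facets. By \emph{complexity} we mean the worst-case number of operations and tests.

\section{Regularized lattice decoding}\label{sec:reg}

\subsection{The class of decoders}

Fix a positive definite matrix $\bT$. The regularized lattice decoder of \cite{JE}, denoted by the subscript $\lat$, minimizes
$$
\xi(\bxh)=\|\by-\bH\bxh\|^2+\|\bxh\|_{\bT}^2
$$
over all of $\phi\Lambda$. The corresponding minimum distance $\mu$ is given by
\begin{equation}\label{eq:mu}
\mu^2=\min_{\bd\in\phi\Lambda\setminus\{\bzero\}}\big(\|\bH\bd\|^2+\|\bd\|_{\bT}^2\big).
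\end{equation}

\begin{definition}
Let $\eta>0$. A decoder is \emph{$\eta$-correct} if it outputs $\bx\in\phi\Lambda$ whenever $\xi(\bx)<\eta^2\mu^2$.
\end{definition}

For distinct lattice points, the triangle inequality gives $\mu\le\sqrt{\xi(\bx)}+\sqrt{\xi(\bxh)}$. A decoder that minimizes $\xi$ to within a factor $C$ is therefore $\eta$-correct with $\eta=1/(1+\sqrt C)$. This covers the exact decoder and the LR-aided linear and successive cancellation decoders of \cite{JE}, run without time-out. The bounded distance decoders of \cite{LSL} are also covered, because the squared distance in the MMSE-GDFE lattice is at most $\xi$ \cite[App.~A]{JE}. Below, the subscript $\app$ refers to any $\eta$-correct decoder.

\subsection{The gap to ML decoding}

\begin{theorem}\label{th:point}
There are constants $K$ and $c\ge1$, depending only on $\Rset$, $\bT$ and $\eta$, such that for every $\Lambda$, $\bH$ and $\phi$,
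\begin{equation}\label{eq:point}
P_\app(\bH,\phi)\le K\,\mathrm E\Big\{\inf_{t\ge S}P_\ml(\bH,\phi/t)\Big\},
\end{equation}
where $S=c\sqrt{1+\|\bw\|^2}$ and the expectation is over $S$.
\end{theorem}

The code $\Xset(\phi/t)$ carries about $n\log_2t$ more bits than $\Xset(\phi)$. The theorem thus says that regularized decoding costs a constant factor and a random number of bits whose distribution does not depend on the SNR. For any fixed $t$, it gives
$$
P_\app(\bH,\phi)\le KP_\ml(\bH,\phi/t)+K\,\prob{S>t}.
$$
Take $t=\rho^{\zeta T/n}$ with $\zeta>0$. The last term then decays faster than any power of $\rho$, so the diversity is at least $d_\ml(r+\zeta)$. Letting $\zeta\to0$ recovers \cite[Ths.~1 and~2]{JE} and \cite[Th.~1]{LSL}. For the usual fading laws, the extra bits can instead be absorbed into the SNR.

\begin{definition}
The fading is \emph{scale-regular} if there are constants $\kappa$ and $N$ such that, for all $\rho'\ge\rho\ge1$ and all Borel sets $\Aset$,
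\begin{equation}\label{eq:reg}
\mathrm P_\rho(\bH\in\Aset)\le\kappa\,(\rho'/\rho)^N\,\mathrm P_{\rho'}(\bH\in\Aset).
\end{equation}
\end{definition}

Suppose that $\bH$ is a fixed linear function of $\sqrt\rho\,\bh$, where $\bh\in\reals^l$ has a density satisfying $f(t\bh)\le\kappa t^jf(\bh)$ for all $t\ge1$. Comparing the densities of $\sqrt\rho\,\bh$ and $\sqrt{\rho'}\,\bh$ gives \eqref{eq:reg} with $N=(j+l)/2$. The condition on $f$ is immediate for Rayleigh fading with any correlation, and for independent Nakagami coefficients with uniform phases. It holds for Rician fading with nonsingular covariance because, for $t\ge1$,
$$
\|\bh-\bh_0\|^2-\|t\bh-\bh_0\|^2\le\tfrac{t-1}{t+1}\|\bh_0\|^2 .
$$

\begin{theorem}\label{th:gap}
For any lattice design, any scale-regular fading and any $r>0$, there is a constant $K'$ such that for all $\rho\ge1$,
\begin{equation}\label{eq:gap}
\Pb_\ml(\rho)\le\Pb_\app(\rho)\le K'\sup_{\rho'\ge\rho}\Pb_\ml(\rho').
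\end{equation}
In particular, $d_\app(r)=d_\ml(r)$ whenever the latter exists.
\end{theorem}

Every nonincreasing upper bound on the ML error curve therefore holds, up to a constant, for the LR-aided linear decoder. For example, if $\Pb_\ml\asymp\rho^{-d}(\log\rho)^b$ with $d>0$, then $\Pb_\app\asymp\Pb_\ml$. Moreover, there are always arbitrarily large $\rho$ at which $\Pb_\ml(\rho)$ is at least half the supremum in \eqref{eq:gap}. Hence $\liminf\Pb_\app/\Pb_\ml\le2K'$ for every design.

\subsection{Proof of Theorems~\ref{th:point} and~\ref{th:gap}}

The comparison with a denser code is the idea of \cite{JE}, and a related comparison appears in \cite{OE}. Here we let the density depend on the noise. The following lemma is a uniform version of \cite[Lemma~1]{JE}.

\begin{lemma}\label{lm:ml}
Let $K=(1+4\varrho_1/\varrho_0)^n/Q(1)$. If some nonzero $\bd\in\phi\Lambda$ has $\|\bd\|\le\varrho_0$ and $\|\bH\bd\|\le2$, then $P_\ml(\bH,\phi)\ge1/K$.
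\end{lemma}

\noindent\emph{Proof:} Let $\Xset_0=\phi\Lambda\cap\Bset(\varrho_0)$. The ball $\Bset(\varrho_1)$ can be covered by at most $(1+4\varrho_1/\varrho_0)^n$ balls of radius $\varrho_0/2$. The difference of two lattice points in one such ball lies in $\Xset_0$, so
$$
|\Xset(\phi)|\le(1+4\varrho_1/\varrho_0)^n|\Xset_0|.
$$
For $\bx\in\Xset_0$, both $\bx$ and $\bx+\bd$ are codewords. Under any decoder, their conditional error probabilities add up to at least $2Q(\|\bH\bd\|/2)\ge2Q(1)$. Summing over $\Xset_0$ counts each codeword at most twice. Hence $|\Xset(\phi)|\,P_\ml\ge Q(1)|\Xset_0|$. \hfill$\square$

\vspace{3pt}
To prove Theorem~\ref{th:point}, let $\theta=\min\{2,\varrho_0\sqrt{\lambda_{\min}(\bT)}\}$. The transmitted codeword has $\xi(\bx)\le\|\bw\|^2+\varrho_1^2\|\bT\|$. We can therefore choose $c\ge1$ so that $\sqrt{\xi(\bx)}\le\eta\theta S$ always holds. A decoding error then implies $\mu\le\theta S$.

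In that event, let $\bd$ attain the minimum in \eqref{eq:mu}, and let $t\ge S$. The vector $\bd/t$ belongs to $(\phi/t)\Lambda$, and it satisfies $\|\bH\bd/t\|\le2$ and $\|\bd/t\|\le\varrho_0$. By Lemma~\ref{lm:ml}, $KP_\ml(\bH,\phi/t)\ge1$. The indicator of an error is thus at most $K\inf_{t\ge S}P_\ml(\bH,\phi/t)$, and taking expectations gives \eqref{eq:point}.

To prove Theorem~\ref{th:gap}, take $t=S$ in \eqref{eq:point} and average over $\bH$, which is independent of $S$. Given $S$, put $\rho'=\rho S^{n/(rT)}\ge\rho$, so that $\phi_r(\rho)/S=\phi_r(\rho')$. By \eqref{eq:reg},
$$
\expt[\rho]{P_\ml(\bH,\phi_r(\rho'))}\le\kappa S^{Nn/(rT)}\Pb_\ml(\rho').
$$
This gives the upper bound in \eqref{eq:gap}, with $K'=K\kappa\,\mathrm E\{S^{Nn/(rT)}\}<\infty$. The lower bound is the optimality of ML decoding. If $d_\ml(r)$ exists, both sides of \eqref{eq:gap} have that exponent. \hfill$\square$

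\subsection{The limits of regularization}

One would like to have $d_\lat(r)=d_\ml(r)$ with no hypothesis at all, or a bounded ratio $\Pb_\lat/\Pb_\ml$ under the hypotheses of \cite{JE}. Both statements are false. The proof of the next theorem is given in Appendix~\ref{app:neg}.

\begin{theorem}\label{th:neg}
There are lattice designs with $n=2$ and $T=1$ for which the exact regularized decoder behaves as follows, for every choice of $\bT$.
\begin{enumerate}
\item[(a)] For each $r\in(0,\frac12)$ there is a non-fading channel $\bH=\sqrt\rho\,\bH_0$ with $d_\ml(r)=\infty$ and
$$
\limsup_{\rho\to\infty}\frac{\log\Pb_\lat(\rho)}{\log\rho}=0 .
$$
\item[(b)] Over two parallel Rayleigh channels at $r=0$, we have $d_\ml(0)=2$, while $\liminf\rho\Pb_\lat(\rho)>0$.
\item[(c)] Over the same channels, another design has $d_\ml(r)=2-2r$ on $(0,1)$, while $\limsup\Pb_\lat/\Pb_\ml=\infty$ for every $r\in(0,\frac12)$.
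\end{enumerate}
\end{theorem}

Parts (a), (b) and (c) show, respectively, that Theorem~\ref{th:gap} fails if one drops scale-regularity, the condition $r>0$, or the supremum. In each case, the cause is a lattice vector that is slightly too long to be a difference of codewords. To avoid this loss, the decoder must take the boundary of $\Rset$ into account.

\section{Computationally efficient ML decoding}\label{sec:ml}

\subsection{Exact decoding at linear complexity}

\begin{theorem}\label{th:ml}
Let $M\ge2$ be a given number such that every codeword $\phi\bG\bz\in\Xset(\phi)$ has $\|\bz\|\le M$. There is a deterministic decoder that, for every $\bH\in\reals^{m\times n}$ and $\by\in\reals^m$, returns a minimizer of $\|\by-\bH\bxh\|^2$ over $\Xset(\phi)$ at complexity
$$
O(mn^2)+n^{O(n)}\log M .
$$
\end{theorem}

The bound does not depend on the rank, norm or conditioning of $\bH$.

\begin{corollary}\label{cor:ml}
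For any lattice design and fixed $m$, exact ML decoding has complexity $O(1+R)$, uniformly in $\phi$, $\bH$ and $\by$. At multiplexing gain $r$, this is $O(1+r\log\rho)$.
\end{corollary}

\noindent\emph{Proof:} Take $M=\max\{2,\varrho_1\|\bG^{-1}\|/\phi\}$. Since $\Rset$ contains a ball about $\bzero$, the size of $\Xset(\phi)$ is at least a constant times $\phi^{-n}$. Hence $n\log_2M\le RT+O(1)$. \hfill$\square$

\vspace{3pt}
The decoder follows the pattern of Lenstra-type algorithms \cite{Len,GLS,Dad,Bas}. It encloses the remaining candidates in an ellipsoid. It then either cuts the ellipsoid at a lattice point near its center, or splits the problem along a direction in which the ellipsoid is flat. This takes $O(\log M)$ cuts, but each cut calls for a lattice computation whose cost would ordinarily grow with $M$.

The new ingredient is to carry along a \emph{sublattice} that is about as coarse as the ellipsoid, and to refine it by factors of two as the ellipsoid shrinks. Every lattice computation then involves a matrix whose condition number is bounded in terms of $n$ alone. Working one scale at a time is similar in spirit to gradual lattice reduction \cite{HN}.

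\subsection{The decoder}

Throughout, let
$$
\gamma=\frac1{20n},\qquad\Gamma=40n^2 ,
$$
and let $\sigma$ be the power of two in $[2n,4n)$.

\subsubsection{Probes}
The decoder stores the best codeword seen so far, initially $\bzero$. A codeword is called \emph{improving} if its metric is strictly smaller than that of the stored one. The set of improving codewords can only shrink.

To \emph{probe} a point $\bx\in\phi\Lambda$, apply the separation test. If $\bx\notin\Rset$, keep the vector $\bg$ that it returns. If $\bx\in\Rset$, store $\bx$ if it is improving, and set $\bg=\bH\tr(\bH\bx-\by)$. In both cases, by the definition of the test or by convexity of the metric, we afterwards have
\begin{equation}\label{eq:probe}
\bg\tr(\bx'-\bx)<0\quad\text{for every improving }\bx' .
\end{equation}
Once $\bH\tr\bH$ and $\bH\tr\by$ are known, a probe costs one test and $O(n^2)$ operations.

\subsubsection{The state}
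Let $\bss=(s_1,\dots,s_k)$ consist of powers of two with
\begin{equation}\label{eq:sorted}
1\le s_1\le\dots\le s_k ,
\end{equation}
and define the grid
$$
\Gset(\bss)=s_1^{-1}\ints\times\dots\times s_k^{-1}\ints\ \supseteq\ \ints^k .
$$
The recursive procedure $\textsc{Search}(\bp,\bV,\bss)$ takes $\bp\in\reals^n$ and $\bV\in\reals^{n\times k}$ with $\bp+\bV\Gset(\bss)\subseteq\phi\Lambda$. Its task is to ensure that, on return, the set
$$
\Tset=\{\bp+\bV\bt:\ \bt\in\Gset(\bss),\ \|\bt\|\le\Gamma\},
$$
formed from the initial arguments, contains no improving codeword. For $k=0$, it probes $\bp$ and returns. For $k\ge1$, it maintains an ellipsoid
$$
\Eset=\{\bc+\bL\bu:\ \|\bu\|\le1\}\subset\reals^k ,
$$
starting from $\bc=\bzero$ and $\bL=\Gamma\bI$. The points $\bt\in\ints^k$ form the coarse sublattice mentioned above.

Let $\bl_1,\dots,\bl_k$ be the rows of $\bL$. Let $\beta_i$ be their Gram--Schmidt lengths, i.e., $\beta_i$ is the distance from $\bl_i$ to the span of $\bl_1,\dots,\bl_{i-1}$. To \emph{apply} an invertible matrix $\bU$ means to change variables from $\bt$ to $\bU\bt$, that is,
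$$
(\bc,\bL,\bV)\leftarrow(\bU\bc,\bU\bL,\bV\bU^{-1}).
$$
To \emph{size-reduce} means to apply, in the usual order, the operations $\bl_j\leftarrow\bl_j-q\bl_i$ with $i<j$ and $q\in\ints$ that make all Gram--Schmidt coefficients at most $\frac12$ in magnitude. This does not change the $\beta_i$.

\subsubsection{Two lemmas}
The following are proved in Appendix~\ref{app:lem}. The first is a standard basis exchange. The second is a shallow cut \cite{GLS}, written so as to avoid square roots.

\begin{lemma}\label{lm:basis}
Suppose that $\beta_l\le\Gamma$ for all $l$. Let $\ba\in\ints^k$ have its last nonzero entry in position $j$ and satisfy $\|\bL\tr\ba\|\le\Gamma/2$, and let $i\le j$. With $j-i$ extended gcd computations on integers of magnitude at most $\|\ba\|_\infty$, one finds a unimodular transformation of rows $i,\dots,j$ after which $\beta_i\le\Gamma/2$ and $\beta_l\le\Gamma$ for all $l$.
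\end{lemma}

\begin{lemma}\label{lm:cut}
Let $\bv\in\reals^k$, with $k\le n$ and $\gamma\le\|\bv\|\le2\gamma$, and put
\begin{equation}\label{eq:D}
\bD=(1+5\gamma^2)\Big(\bI-\gamma\frac{\bv\bv\tr}{\|\bv\|^2}\Big).
\end{equation}
If $\|\bu\|\le1$ and $\bv\tr\bu\le\gamma\|\bv\|$, then $\bu=-\bv+\bD\bu'$ for some $\|\bu'\|\le1$. The singular values of $\bD$ lie in $[\frac12,2]$, and $\det\bD\le e^{-\gamma/2}$.
\end{lemma}

\subsubsection{The main loop}
For $k\ge1$, \textsc{Search} repeats the following \emph{pass} until it returns.

\vspace{3pt}
\noindent\textbf{Step 1 (test).} Size-reduce. Look for a nonzero $\ba\in\ints^k$ with $\|\bL\tr\ba\|\le\Gamma/2$. If there is none, go to Step~4. Otherwise, let $j$ be the position of the last nonzero entry of $\ba$, and let $i$ be the least index with $s_i=s_j$. Apply the transformation of Lemma~\ref{lm:basis}. Go to Step~2 if $s_i>1$, and to Step~3 if $s_i=1$.

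\vspace{3pt}
\noindent\textbf{Step 2 (refine).} Apply the diagonal matrix that doubles coordinate $i$, and halve $s_i$. End the pass.

\vspace{3pt}
\noindent\textbf{Step 3 (branch).} Size-reduce, and write $\bV=[\bv_1\ \bV']$, where $\bv_1$ is the first column. For each integer $q$ with $|q|\le\Gamma$, call
$$
\textsc{Search}\big(\bp+q\bv_1,\ \sigma\bV',\ \sigma(s_2,\dots,s_k)\big).
$$
Then return.

\vspace{3pt}
\noindent\textbf{Step 4 (cut).} Find $\bt_0\in\ints^k$ with $\|\bL^{-1}(\bt_0-\bc)\|\le\gamma$. Set $\bp\leftarrow\bp+\bV\bt_0$ and $\bc\leftarrow\bc-\bt_0$. Probe $\bp$, and put $\bv=\bL\tr\bV\tr\bg$. If $\bv=\bzero$, return. Otherwise, divide $\bv$ by $\|\bv\|_\infty$ and halve it until $\|\bv\|^2\le4\gamma^2$. With $\bD$ as in \eqref{eq:D}, set
$$
(\bc,\bL)\leftarrow(\bc-\bL\bv,\ \bL\bD).
$$
Finally, apply $\frac12\bI$ and double every $s_l$. End the pass.

\vspace{3pt}
Let $W$ be the least power of two with $W\ge M$. The decoder runs
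$$
\textsc{Search}\big(\bzero,\ W\phi\bG,\ (W,\dots,W)\big)
$$
and outputs the stored codeword. The set $\Tset$ of this call contains $\Xset(\phi)$. If the call fulfills its task, the output is therefore an ML codeword.

\subsection{Proof of Theorem~\ref{th:ml}}

We use three standard facts about a lattice $\mathcal L$ of full rank in $\reals^k$. Here $\lambda_1$ is the length of a shortest nonzero vector.
\begin{enumerate}
\item[(F1)] $\lambda_1(\mathcal L)\le\sqrt k\,(\det\mathcal L)^{1/k}$ (Minkowski).
\item[(F2)] Every point of $\reals^k$ is within distance $k/\lambda_1(\mathcal L^*)$ of $\mathcal L$, where $\mathcal L^*$ is the dual lattice \cite{Ban}.
\item[(F3)] Given a basis with Gram--Schmidt lengths $b_1,\dots,b_k$, Fincke--Pohst enumeration \cite{FP} lists the lattice points in any ball of radius $\varrho$. It visits at most $\prod_l(1+2\varrho/b_l)$ nodes at each of its $k$ levels.
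\end{enumerate}

\subsubsection{Invariants and correctness}
We claim that, at the start of each pass, \eqref{eq:sorted} holds together with the following.
\begin{enumerate}
\item[(I1)] $\bp+\bV\Gset(\bss)\subseteq\phi\Lambda$ and $\bzero\in\Eset$. Every improving codeword in $\Tset$ equals $\bp+\bV\bt$ for some $\bt\in\Gset(\bss)\cap\Eset$.
\item[(I2)] $\beta_l\le\Gamma$ for all $l$, and $|\det\bL|\ge\big(\Gamma/(8\sqrt k)\big)^k\ge1$.
\end{enumerate}
These hold initially. Note that applying $\bU$ preserves (I1) whenever $\bU$ maps the old grid onto the new one.

\emph{Step 1.} For $i<j$, the number $s_i$ divides $s_j$. Subtracting an integer multiple of $t_i$ from $t_j$ therefore maps $\Gset(\bss)$ onto itself. So does a unimodular transformation of coordinates that have equal $s_l$. Neither changes $|\det\bL|$, and Lemma~\ref{lm:basis} keeps every $\beta_l\le\Gamma$. After a size reduction, $\|\bl_j\|^2\le\beta_j^2+\frac14\sum_{l<j}\beta_l^2\le k\Gamma^2$. Hence
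\begin{equation}\label{eq:cond}
\|\bL\|\le k\Gamma,\qquad
\|\bL^{-1}\|\le\frac{\|\bL\|^{k-1}}{|\det\bL|}\le(k\Gamma)^{k-1}.
\end{equation}

\emph{Step 2.} Doubling $t_i$ maps the old grid onto the new one. Either $i=1$ or $s_{i-1}\le s_i/2$, so \eqref{eq:sorted} is preserved. The step doubles $|\det\bL|$ and $\beta_i$, and it leaves the other $\beta_l$ unchanged. Since $\beta_i$ was at most $\Gamma/2$, (I2) is preserved.

\emph{Step 3.} Here $s_i=1$, which forces $i=1$. Thus $\|\bl_1\|=\beta_1\le\Gamma/2$, and $t_1$ is an integer on $\Gset(\bss)$. Since $\bzero\in\Eset$, every $\bt\in\Eset$ has the form $\bL\bu$ with $\|\bu\|\le2$. It follows that $|t_1|\le\Gamma$, and by \eqref{eq:cond} that $\|\bt\|\le2k\Gamma\le\sigma\Gamma$. The recursive calls have valid arguments, and their sets $\Tset$ together contain every $\bp+\bV\bt$ with $\bt\in\Gset(\bss)\cap\Eset$. By (I1) and induction on $k$, the task is fulfilled on return.

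\emph{Step 4.} Here $\lambda_1(\bL\tr\ints^k)>\Gamma/2$. The dual of $\bL\tr\ints^k$ is $\bL^{-1}\ints^k$, and $2k/\Gamma\le\gamma$, so $\bt_0$ exists by (F2). Translation by $\bt_0$ preserves the grid. After the translation, $\bc=-\bL\bu_0$ with $\|\bu_0\|\le\gamma$.

Consider an improving codeword $\bp+\bV\bt$ with $\bt=\bc+\bL\bu$ and $\|\bu\|\le1$. Then $\bt=\bL(\bu-\bu_0)$, and \eqref{eq:probe} gives
$$
\bv\tr(\bu-\bu_0)<0 .
$$
If $\bv=\bzero$, there is no such codeword and the task is fulfilled. Otherwise $\bv\tr\bu\le\gamma\|\bv\|$, and the rescaled $\bv$ has $\gamma\le\|\bv\|\le2\gamma$. By Lemma~\ref{lm:cut}, $\bt$ lies in the updated ellipsoid. The same lemma, applied to $\bu_0$, shows that $\bzero$ lies in it too. The final rescaling maps $\Gset(\bss)$ onto $\Gset(2\bss)$, so (I1) and \eqref{eq:sorted} are preserved.

In total, the step replaces $\bL$ by $\bL\bD/2$. As $\|\bD/2\|\le1$, no $\beta_l$ increases. By (F1), we had $|\det\bL|\ge(\Gamma/(2\sqrt k))^k$ before the step. Since $\det(\bD/2)\ge4^{-k}$, (I2) is preserved.

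\subsubsection{The cost of a pass}
Both searches in a pass are carried out by (F3). In Step~1, we use the rows of $\bL$ as the basis. By (I2), the number of nodes per level is at most
$$
\prod_l\Big(1+\frac\Gamma{\beta_l}\Big)\le\frac{(2\Gamma)^k}{|\det\bL|}\le(16\sqrt k)^k .
$$
In Step~4, we use the columns of $\bL^{-1}$ in reverse order. Their Gram--Schmidt lengths are $1/\beta_k,\dots,1/\beta_1$, so the number of nodes per level is at most
$$
\prod_l(1+2\gamma\beta_l)\le(1+4n)^k .
$$
At each node, we round the center of the admissible interval and step outwards, comparing squared distances. Gram--Schmidt vectors are kept unnormalized. No square root is needed anywhere.

It remains to bound the numbers that are rounded. The center of an admissible interval is a coefficient of a real point in the ball being searched. By \eqref{eq:cond} and $\|\bL^{-1}\bc\|\le1$, all such coefficients are at most $n^{O(n)}$ in magnitude. The same holds for the entries of $\ba$.

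The transformation of Lemma~\ref{lm:basis} is a product of fewer than $k$ matrices with entries of that magnitude. Every size reduction therefore starts from rows of norm $n^{O(n^2)}$. By (I2), the Gram--Schmidt lengths are at least $\Gamma^{1-k}$. Each of the fewer than $k$ subtractions performed on a row uses an already reduced row, and so increases the norm by a factor of at most $n^{O(n)}$.

Thus every number that is rounded has magnitude at most $n^{O(n^2)}$, and each rounding has a cost polynomial in $n$. The entries of $\bp$, $\bV$, $\bss$ and $\bg$ are never rounded. Excluding recursive calls, a pass has complexity $n^{O(n)}$, independently of $M$, $\bH$ and $\by$.

\subsubsection{The number of passes}
Define the potential
$$
\Phi=\ln|\det\bL|+\sum_l\ln s_l ,
$$
and let $\Phi_0$ be its value at the start of a call. By (I2) and \eqref{eq:sorted}, both terms are nonnegative at the start of each pass. Steps~1 and~2 leave $\Phi$ unchanged, as does the final rescaling in Step~4. Each cut lowers $\Phi$ by at least $\gamma/2$. A call therefore makes at most $2\Phi_0/\gamma$ cuts.

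The nonnegative sum $\sum_l\log_2s_l$ is initially at most $\Phi_0/\ln2$. It rises by $k$ with each cut and falls by one with each refinement. A call therefore makes $O(n^2(1+\Phi_0))$ passes, and in particular it terminates.

At Step~3 we have $\sum_l\ln s_l\le\Phi_0$. Each recursive call thus starts with a potential of at most $\Phi_0+n\ln(\sigma\Gamma)$. The first call has $\Phi_0=n\ln(\Gamma W)$, and the recursion has depth $n$. Every call therefore has
$$
\Phi_0\le n\ln(2M\Gamma)+n^2\ln(\sigma\Gamma).
$$
There are at most $(n+1)(2\Gamma+1)^n=n^{O(n)}$ calls, so their total complexity is $n^{O(n)}\log M$. Computing $W$, $\bH\tr\bH$ and $\bH\tr\by$ adds $O(\log M+mn^2)$ operations. \hfill$\square$

\subsection{Optimality of the complexity order}

The usual counting argument for decision trees gives a matching lower bound. It holds even if arbitrary preprocessing of $\bH$ is free.

\begin{theorem}\label{th:low}
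Fix $\bH$ and $\Xset(\phi)$. Consider a decoder in the model of Section~\ref{sec:comp}, with arbitrary real constants, that makes at most $J$ comparisons and tests on any input. Its probability of correct decoding is at most $2^{J-RT}$.
\end{theorem}

\noindent\emph{Proof:} Each comparison or test has two outcomes, so there are at most $2^J$ computation paths. Consider a path followed by a set $\Yset$ of inputs $\by$ that has positive Lebesgue measure. We show by induction that every number computed along the path is a fixed rational function of $\by$ on $\Yset$.

Arithmetic operations preserve this property. The argument of a test lies in the countable set $\phi\Lambda$, so it takes some value on a set of positive measure. Being rational in $\by$, it is then constant, and so is the vector that the test returns.

By the same reasoning, if the output of the path equals some codeword on a set of positive measure, then it is constant. Given any codeword, $\by$ has a density. Hence at most $2^J$ of the $2^{RT}$ codewords are decoded correctly with positive probability. \hfill$\square$

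\vspace{3pt}
Under any fading law, a decoder with error probability at most $\frac12$ thus has complexity at least $RT-1$. Together with Corollary~\ref{cor:ml}, this settles the order of the complexity in this model. Whenever $r>0$ and $d_\ml(r)>0$, any positive diversity gain requires complexity $\Omega(\log\rho)$, and complexity $O(\log\rho)$ gives the ML decision.

\section{Generalizations}\label{sec:gen}

\subsection{Translates and nested lattice designs}

The proof of Theorem~\ref{th:ml} uses only the separation test and the bound $M$. The region $\Rset$ may therefore vary with $\rho$ and $r$, as it does in nested designs. For a dithered code $(\bp_0+\phi\Lambda)\cap\Rset$, replace $\phi\Lambda$ by its translate and start \textsc{Search} at $\bp=\bp_0$. Here $M$ must bound $\|\bz\|$ for the codewords $\bp_0+\phi\bG\bz$. Until a first codeword has been stored, all codewords count as improving.

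\subsection{Other metrics}

The metric enters only through \eqref{eq:probe}. That inequality holds for any convex function $f:\reals^n\to\reals$, with $\bg$ a subgradient. Consequently, $f$ can be minimized exactly over the integer points of a convex subset of $\Bset(M)$ with $n^{O(n)}\log M$ operations, separation tests, and evaluations of $f$ and a subgradient. This covers ML decoding under any positive log-concave noise density for which those evaluations are available.

\section{Examples}\label{sec:ex}

\subsection{The quasi-static MIMO channel}

Consider a full-rate threaded DMT optimal code with $T=n_{\mathrm T}$, over an i.i.d.\ Rayleigh channel with $n_{\mathrm R}\ge n_{\mathrm T}$ receive antennas. At integer $r$, the sphere decoder with the natural ordering has complexity exponent $r(n_{\mathrm T}-r)$ \cite{JE2,SEJ}. For $n_{\mathrm T}=4$ and $r=2$, its complexity thus grows as $\rho^{4+o(1)}$. Corollary~\ref{cor:ml} gives the ML decision at complexity $O(\log\rho)$, and it applies equally when $n_{\mathrm R}<n_{\mathrm T}$. If the LR-aided linear decoder is preferred, Theorem~\ref{th:gap} applies to it at every $r>0$.

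\subsection{OFDM, relay and ARQ channels}

After noise whitening, the OFDM, amplify-and-forward and ARQ settings of \cite[Sec.~VI]{JE} are instances of our model. Theorem~\ref{th:ml} holds for each realization of $\bH$, so no property of the induced fading law needs to be checked. Any error bound proved for ML decoding of a lattice design in these settings, at finite or asymptotic SNR, is attained at a complexity linear in the rate.

\section{Conclusion}

For lattice designs of fixed dimension, a complexity linear in the rate is sufficient for exact ML decoding, and in the model of Section~\ref{sec:comp} it is necessary for reliable decoding of any kind. Regularized lattice decoders stay within a constant factor of the envelope of the ML curve for the usual fading laws at $r>0$. In general, they can lose all diversity.

Three limitations remain. First, the constant $n^{O(n)}$ is large, and we make no claim of practical speed. A polynomial dependence on $n$ is not to be expected \cite{Ver}, but the factor $(\log n)^{O(n)}$ of \cite{RR} may be compatible with linearity in the rate. Second, we count exact arithmetic operations and do not analyze bit complexity. Third, the upper bound remains valid if rounding has unit cost, but the lower bound does not cover that model. There, the linear decoders of \cite{JE} can also reuse one lattice reduction for many codewords, whereas our search is repeated for each received vector.

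\appendices

\section{Proof of Theorem~\ref{th:neg}}\label{app:neg}

Throughout, $n=2$, $T=1$ and $M=\rho^{r/2}$, so that $\phi_r=1/M$. Constants may depend on the design, on $r$ and on $\bT$.

For $\bx\in\Rset$ and $\bd\in\phi\Lambda$,
$$
\xi(\bx+\bd)-\xi(\bx)\le\|\bH\bd\|^2-2\bw\tr\bH\bd+c_0(1+\|\bd\|^2)
$$
for some constant $c_0$. If $\bH\bd\ne\bzero$, it follows that
\begin{equation}\label{eq:pep}
P_\lat(\bH,\phi)\ge Q\Big(\frac{\|\bH\bd\|^2+c_0(1+\|\bd\|^2)}{2\|\bH\bd\|}\Big).
\end{equation}

Let $\alpha=[0;a_1,a_2,\dots]$ be irrational, with convergents $p_j/q_j$, so that $q_0=1$ and $q_{j+1}=a_{j+1}q_j+q_{j-1}$. We use the following classical facts \cite{Khi}:
\begin{equation}\label{eq:cf1}
\frac1{2q_{j+1}}<|p_j-\alpha q_j|<\frac1{q_{j+1}},
\end{equation}
and, for nonzero $\bz\in\ints^2$ with $|z_2|<q_{j+1}$,
\begin{equation}\label{eq:cf2}
|z_1\pm\alpha z_2|\ge\frac1{2q_{j+1}} .
\end{equation}

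\subsection{Part (a)}

Let $\Lambda=\ints^2$, $\Rset=[-\frac12,\frac12]^2$ and $\bH=\sqrt\rho\,[\,1\ \ {-\alpha}\,]$. Put $\tau=1/r-1>1$, and define $\alpha$ by $a_{j+1}=\lceil q_j^{\tau-1}/\ln(2q_j)\rceil$. Then $q_{j+1}\asymp q_j^\tau/\ln q_j$ for large $j$. For $\bd=\bz/M$ we have
$$
|\bH\bd|=M^\tau|z_1-\alpha z_2| .
$$

Codeword differences have $|z_2|\le M$. Choose $j$ with $q_j\le M<q_{j+1}$, so that $q_{j+1}=O(M^\tau/\ln M)$. By \eqref{eq:cf2}, the noiseless received points are at least $2c_1\ln M$ apart, for some $c_1>0$ and all large $M$. Thus $\Pb_\ml\le2Q(c_1\ln M)$, which gives $d_\ml(r)=\infty$.

Now let $\omega_j=(\ln q_j)^r$, and choose $\rho$ so that $M=q_j/\omega_j$. Take $\bd=(p_j,q_j)\tr/M$. Then $\|\bd\|\asymp\omega_j$, and by \eqref{eq:cf1},
$$
|\bH\bd|\asymp\omega_j^{-\tau}\ln q_j=\omega_j .
$$
By \eqref{eq:pep}, $\Pb_\lat\ge\exp(-O(\omega_j^2))$. Since $2r<1$, we have $\omega_j^2=o(\ln\rho)$. Hence $\Pb_\lat=\rho^{-o(1)}$ along this sequence.

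\subsection{Part (b)}

For the two remaining parts, let $\bH=\sqrt\rho\,\mathrm{diag}(h_1,h_2)$, where $h_i\ge0$ and $h_1^2,h_2^2$ are independent exponential variables of unit mean. This fading is scale-regular. Let
$$
\bG=\begin{bmatrix}1&-\alpha\\1&\alpha\end{bmatrix},\qquad\Rset=\bG[-1,1]^2 ,
$$
and write $F(\bz)=(z_1-\alpha z_2)(z_1+\alpha z_2)$. The pairwise error probability of a difference $\bd$ is at most $\mathrm E\{e^{-\|\bH\bd\|^2/8}\}\le64/(\rho d_1d_2)^2$. The union bound gives
\begin{equation}\label{eq:union}
\Pb_\ml\le\frac{64M^4}{\rho^2}\sum_{0<\|\bz\|_\infty\le2M}F(\bz)^{-2}.
\end{equation}
On the event that $h_1^2,h_2^2\le M^2/\rho$, the vector $\bd=(1,1)\tr/M$ has $\|\bH\bd\|\le2$. For $0<r<1$, Lemma~\ref{lm:ml} then gives
\begin{equation}\label{eq:mllow}
\Pb_\ml\ge c_2\,\rho^{2r-2}
\end{equation}
for some $c_2>0$ and all large $\rho$. At $r=0$, the same bound follows from the two codewords $\bzero$ and $\bd$.

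Next, suppose that $\bd\in\phi\Lambda$ has $\|\bd\|=O(1)$ and $|d_2|\asymp1$. On the event
$$
\sqrt\rho\,h_1|d_1|\le1,\qquad1\le\sqrt\rho\,h_2|d_2|\le2 ,
$$
we have $1\le\|\bH\bd\|\le3$, and the right side of \eqref{eq:pep} is bounded below by a positive constant. For some $c_3>0$ and all large $\rho$, it follows that
\begin{equation}\label{eq:latlow}
\Pb_\lat\ge\frac{c_3}\rho\min\Big\{1,\frac1{\rho d_1^2}\Big\},
\end{equation}
where the minimum is $1$ if $d_1=0$.

For part (b), take $\alpha=\frac13$ and $r=0$, so that $M=1$. No $F(\bz)$ in \eqref{eq:union} vanishes, so \eqref{eq:union} and \eqref{eq:mllow} give $d_\ml(0)=2$. The lattice vector $\bd=\bG(1,3)\tr=(0,2)\tr$ in \eqref{eq:latlow} gives $\Pb_\lat\ge c_3/\rho$.

\subsection{Part (c)}

Write $A_j=\max_{i\le j}a_i$. Define $\alpha$ by $a_1=1$ and
$$
a_{j+1}=\begin{cases}\lceil(\ln q_j)^3\rceil&\text{if }A_j\le\ln q_j,\\1&\text{otherwise.}\end{cases}
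$$
Call $j$ \emph{special} if the first case applies. There are infinitely many special $j$, since otherwise $A_j$ would stay bounded while $q_j\to\infty$.

We first show that, for nonzero $\bz$ with $|z_2|<q_j$,
\begin{equation}\label{eq:norm}
|F(\bz)|\ge\epsilon_j,\qquad\text{where }\epsilon_j=\frac{\alpha}{4A_j}.
\end{equation}
This is clear if $z_2=0$. Otherwise $q_{i-1}\le|z_2|<q_i$ for some $i\le j$. By \eqref{eq:cf2}, both factors of $F$ have magnitude at least $1/(2q_i)\ge1/(4A_j|z_2|)$. One of them has magnitude at least $\alpha|z_2|$, which proves \eqref{eq:norm}.

Suppose now that $q_j>4M$. Then \eqref{eq:norm} applies to every $\bz$ in \eqref{eq:union}, and also to the difference of any two of them. Group these $\bz$ according to the integers $u,v$ for which
$$
2^u\le|z_1-\alpha z_2|<2^{u+1},\quad2^v\le|z_1+\alpha z_2|<2^{v+1}.
$$
Both factors lie between $\epsilon_j/(4M)$ and $4M$ in magnitude. There are therefore $O(\ln^2(MA_j))$ nonempty groups, and each has $2^{u+v+2}>\epsilon_j$.

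The points $\bG\bz$ of one group lie in a rectangle of area $2^{u+v+4}$ with sides parallel to the axes. Cut it into $O(2^{u+v}/\epsilon_j)$ strips, each of area less than $\epsilon_j$. By \eqref{eq:norm}, a strip contains at most one of the points. The group thus contributes $O(2^{-u-v}/\epsilon_j)=O(A_j^2)$ to the sum in \eqref{eq:union}, and
\begin{equation}\label{eq:mlup}
\Pb_\ml=O\big(\rho^{2r-2}A_j^2\ln^2(MA_j)\big).
\end{equation}
For the least $j$ with $q_j>4M$, we have $A_j=O(\ln^3M)$. Together with \eqref{eq:mllow}, this gives $d_\ml(r)=2-2r$ on $(0,1)$.

Finally, let $0<r<\frac12$, let $j$ be special, and choose $\rho$ so that $M=q_j/5$. Since $A_j\le\ln q_j$, \eqref{eq:mlup} gives
$$
\Pb_\ml=O(\rho^{2r-2}\ln^4\rho).
$$
The lattice vector $\bd=\bG(p_j,q_j)\tr/M$ has $d_2\to10\alpha$. By \eqref{eq:cf1}, it also has $|d_1|\le1/(M^2\ln^3q_j)$. Then \eqref{eq:latlow} shows that $\Pb_\lat$ is at least a constant times $\rho^{2r-2}\ln^6\rho$. The ratio $\Pb_\lat/\Pb_\ml$ is therefore unbounded. \hfill$\square$

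\section{Proof of Lemmas~\ref{lm:basis} and~\ref{lm:cut}}\label{app:lem}

\subsection{Lemma~\ref{lm:basis}}

We keep the vector $\sum_\nu a_\nu\bl_\nu$ fixed, and update its coefficients as the rows change. Whenever its last nonzero coefficient is in position $l$, its norm is at least $|a_l|\beta_l$. Hence $\beta_l\le\Gamma/2$ for that $l$.

For $l=j,j-1,\dots,i+1$ in turn, we have $a_l\ne0$ and proceed as follows. Let $g=\gcd(a_{l-1},a_l)$ and $(a',a'')=(a_{l-1},a_l)/g$. The extended Euclidean algorithm gives integers $b',b''$, of magnitude at most $\|\ba\|_\infty$, with $a'b''-a''b'=1$. Replace rows $l-1$ and $l$ by
$$
a'\bl_{l-1}+a''\bl_l\qquad\text{and}\qquad b'\bl_{l-1}+b''\bl_l .
$$
The last nonzero coefficient is now $g$, in position $l-1$. The new Gram--Schmidt lengths therefore satisfy $\beta'_{l-1}\le\Gamma/2$. They also satisfy $\beta'_{l-1}\ge|a''|\beta_l\ge\beta_l$. The transformation is unimodular, so $\beta'_{l-1}\beta'_l=\beta_{l-1}\beta_l$, and hence $\beta'_l\le\beta_{l-1}\le\Gamma$. The other lengths do not change. At the end, the last nonzero coefficient is in position $i$. \hfill$\square$

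\subsection{Lemma~\ref{lm:cut}}

Let $\theta=\|\bv\|$ and $\omega=\bv\tr\bu/\theta\in[-1,\gamma]$, and put $\bu'=\bD^{-1}(\bu+\bv)$. Separating the component along $\bv$ gives
$$
(1+5\gamma^2)^2\|\bu'\|^2\le\frac{(\omega+\theta)^2}{(1-\gamma)^2}+1-\omega^2 .
$$
The right side is convex in $\omega$, so it suffices to check the endpoints. At $\omega=-1$, it is at most $1$, because $\gamma\le\theta<1$. At $\omega=\gamma$, it is at most
$$
1+\frac{9\gamma^2}{(1-\gamma)^2}\le1+10\gamma^2\le(1+5\gamma^2)^2 ,
$$
because $\gamma\le1/20$. Hence $\|\bu'\|\le1$.

Each singular value of $\bD$ equals $1+5\gamma^2$ or $(1+5\gamma^2)(1-\gamma)$, and both numbers lie in $[\frac12,2]$. Finally,
$$
\det\bD=(1+5\gamma^2)^k(1-\gamma)\le e^{5k\gamma^2-\gamma}\le e^{-\gamma/2}.
$$
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{ZT} L. Zheng and D. Tse, ``Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, 2003.

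\bibitem{GCD} H. El Gamal, G. Caire, and M. O. Damen, ``Lattice coding and decoding achieve the optimal diversity-multiplexing tradeoff of MIMO channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, 2004.

\bibitem{JE} J. Jald\'en and P. Elia, ``DMT optimality of LR-aided linear decoders for a general class of channels, lattice designs, and system models,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010. Numbering refers to arXiv:0905.4023.

\bibitem{LSL} L. Luzzi, D. Stehl\'e, and C. Ling, ``Decoding by embedding: Correct decoding radius and DMT optimality,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013; arXiv:1102.2936.

\bibitem{SEJ} A. Singh, P. Elia, and J. Jald\'en, ``Achieving a vanishing SNR-gap to exact lattice decoding at a subexponential complexity,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012; arXiv:1107.4021.

\bibitem{OE} O. Ordentlich and U. Erez, ``Precoded integer-forcing universally achieves the MIMO capacity to within a constant gap,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015; arXiv:1301.6393.

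\bibitem{JE2} J. Jald\'en and P. Elia, ``Sphere decoding complexity exponent for decoding full rate codes over the quasi-static MIMO channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012; arXiv:1102.1265.

\bibitem{SEJ2} A. Singh, P. Elia, and J. Jald\'en, ``Complexity analysis for ML-based sphere decoder achieving a vanishing performance-gap to brute force ML decoding,'' EURECOM publication 3587.

\bibitem{Ver} S. Verd\'u, ``Computational complexity of optimum multiuser detection,'' \emph{Algorithmica}, vol.~4, 1989.

\bibitem{Pap} D. Papailiopoulos, ``Polynomial-time MIMO detection at the maximum-likelihood threshold,'' arXiv:2609.19405, 2026.

\bibitem{Len} H. W. Lenstra, Jr., ``Integer programming with a fixed number of variables,'' \emph{Math. Oper. Res.}, vol.~8, 1983.

\bibitem{Kan} R. Kannan, ``Minkowski's convex body theorem and integer programming,'' \emph{Math. Oper. Res.}, vol.~12, 1987.

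\bibitem{KP} L. Khachiyan and L. Porkolab, ``Integer optimization on convex semialgebraic sets,'' \emph{Discrete Comput. Geom.}, vol.~23, 2000.

\bibitem{HK} R. Hildebrand and M. K\"oppe, ``A new Lenstra-type algorithm for quasiconvex polynomial integer minimization with complexity $2^{O(n\log n)}$,'' \emph{Discrete Optim.}, vol.~10, 2013.

\bibitem{Dad} D. Dadush, ``Integer programming, lattice algorithms, and deterministic volume estimation,'' Ph.D. dissertation, Georgia Institute of Technology, 2012.

\bibitem{RR} V. Reis and T. Rothvoss, ``The subspace flatness conjecture and faster integer programming,'' in \emph{Proc. IEEE FOCS}, 2023.

\bibitem{Bas} A. Basu, ``Complexity of optimizing over the integers,'' arXiv:2110.06172, 2021.

\bibitem{AH} C. Ari and R. Hildebrand, ``Bounded integer quadratic programming via symmetric displacement covers,'' arXiv:2609.17889, 2026.

\bibitem{BO} A. Basu and T. Oertel, ``Centerpoints: A link between optimization and convex geometry,'' \emph{SIAM J. Optim.}, vol.~27, 2017; arXiv:1511.08609.

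\bibitem{Eis} F. Eisenbrand, ``Fast integer programming in fixed dimension,'' in \emph{Proc. European Symposium on Algorithms}, 2003.

\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver, \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{HN} M. van Hoeij and A. Novocin, ``Gradual sub-lattice reduction and a new complexity for factoring polynomials,'' \emph{Algorithmica}, vol.~63, 2012.

\bibitem{Ban} W. Banaszczyk, ``New bounds in some transference theorems in the geometry of numbers,'' \emph{Math. Ann.}, vol.~296, 1993.

\bibitem{FP} U. Fincke and M. Pohst, ``Improved methods for calculating vectors of short length in a lattice, including a complexity analysis,'' \emph{Math. Comp.}, vol.~44, 1985.

\bibitem{Khi} A. Ya. Khinchin, \emph{Continued Fractions}. University of Chicago Press, 1964.

\end{thebibliography}

\end{document}
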